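# Electric field sensing beyond the frequency-noise limit with large trapped-ion crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ion crystal can integrate a weak resonant force only while the phase of its vibration is known. Shot-to-shot fluctuations of the center-of-mass frequency limited the entanglement-enhanced sensor of Gilmore *et al.* to $240~\mathrm{nV\,m^{-1}}/\sqrt{\mathrm{Hz}}$. Here we show theoretically how to remove this limit without stabilizing the trap. We prove a sum rule under which frequency noise bounds every nonadaptive Gaussian protocol, however much squeezing or entanglement it uses. We then evade the bound with a sequence that converts the unknown detuning into a rotation of the collective spin and thereby cancels the motional phase. The sequence needs only global controls and one final measurement, and it asymptotically attains the limit set by motional heating. To leading order in the inverse ion number and for short pulses, the published parameters of the 150-ion experiment give $52~\mathrm{nV\,m^{-1}}/\sqrt{\mathrm{Hz}}$, including light scattering, heating, damping and dead time. This corresponds to a 21-fold shorter averaging time and lies within a factor of 1.4 of the best sensitivity allowed for any protocol.

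---

**Introduction:** Mechanical oscillators in the quantum regime are sensitive probes of weak forces [1]. When the oscillator is a crystal of trapped ions, its large charge-to-mass ratio makes it a compact electrometer, with possible applications to searches for axions and hidden photons [2,3]. A persistent signal is best detected by accumulating it coherently for a long time. The stability of the oscillator is therefore as important as the noise of its readout.

Gilmore *et al.* [2] entangled the center-of-mass (COM) mode of about 150 ions with their collective spin and read out the signal with an echo. They reached $240\pm10~\mathrm{nV\,m^{-1}}/\sqrt{\mathrm{Hz}}$, which to our knowledge remains the best trapped-ion result. Fluctuations of the COM frequency, with rms value $\sigma=2\pi\times40$ Hz, ended the useful integration after about 1 ms, although the mode rings for hundreds of milliseconds.

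Later proposals strengthen the probe through parametric amplification [4–6] or spin-motion squeezing [3]. Others use non-Gaussian motional states [7,8]. These methods resolve a given displacement better, but they do not stop the oscillator from slipping out of phase with the signal.

In this work, we cancel that phase slip within each trial. We first find a limit that frequency noise imposes on Gaussian protocols, and then construct a sequence that is not subject to it. Three of its ingredients are known: the displacement echo of McCormick *et al.* [9], the displacement-to-rotation map of Ref. [2], and state transfer between motion and a collective spin [10]. Using an auxiliary probe to correct slow noise is also the idea behind spectator schemes [11], which measure the probe and feed the result forward. Here the sensing mode probes its own frequency, and the correction involves no measurement. All our results are analytical.

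**Ion-crystal sensor:** We use the model of Ref. [2]. In a frame rotating at the signal frequency, and with $\hbar=1$,

$$
\hat H=-\delta\,\hat a^\dagger\hat a+\frac{g(t)\hat a^\dagger+g^*(t)\hat a}{\sqrt N}\hat J_z+i\eta(\hat a^\dagger-\hat a).\tag{1}
$$

Here $\hat a$ annihilates a COM phonon and $\hat J_{x,y,z}$ are the collective spin operators of the $N$ ions. The optical-dipole force (ODF) has strength $|g(t)|=g$ when on, and it then dephases each spin at rate $\Gamma/2$. Microwaves rotate the spins globally, and an electrode displaces the mode. The detuning $\delta$ is constant within a trial and is drawn independently for each trial from a zero-mean normal distribution of variance $\sigma^2$.

Long integration requires two additions to this model. We include amplitude damping of the mode at rate $\gamma$, and a white-noise force that heats it by $\kappa$ quanta per second.

A field of amplitude $E$ gives $\eta=\chi E$. In SI units $\chi=qz_0\sqrt N/2\hbar$, with $q$ the charge and $z_0$ the zero-point extent of one ion. As in Ref. [2], $\Delta\eta$ is the single-trial uncertainty near $\eta=0$. A trial of total duration $T_{\rm shot}$ yields the sensitivity $\Delta E=\Delta\eta\sqrt{T_{\rm shot}}/\chi$. The echo of Ref. [2] saturates at $(\Delta\eta)^2\gtrsim\sigma^2(2\bar n+1)/4$, where $\bar n$ is the initial thermal occupation.

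**Limit of Gaussian sensors:** We call a protocol Gaussian if its initial state, operations and measurement are Gaussian and fixed in advance. Any finite number of auxiliary modes is allowed, as is linear feedback. For large $N$, the transverse components of a polarized spin form such a mode. The class therefore contains the large-$N$ echo with any ODF waveform, and its extensions by cooling, parametric amplification and Gaussian spin squeezing.

Let $F(\delta)$ be the Fisher information about $\eta$ at a given detuning, for a total exposure time $T$. Every Gaussian protocol obeys the sum rule (Sec. S2)

$$
\int_{-\infty}^{\infty}F(\delta)\,d\delta\le4\pi T .\tag{2}
$$

Equality holds for pure states, pulsed unitary controls and homodyne detection of all modes. Squeezing can thus raise the peak of $F$ only by narrowing it. Averaging over $\delta$ and including heating gives

$$
(\Delta\eta)^2\,T\ \ge\ \frac{\sigma}{\sqrt{8\pi}}+\frac\kappa2\qquad\text{(Gaussian protocols)}.\tag{3}
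$$

No restriction on energy or temperature enters. The second term is a thermal limit of a familiar kind [8,12], and on its own it bounds all protocols, Gaussian or not. The first term is the cost of frequency noise.

Equation (2) differs from broadband sensing bounds [13], which integrate over the frequency of the signal. It can be seen as a metrological counterpart of the fact that Gaussian pulses cannot decouple a positive quadratic Hamiltonian [14].

**Phase-tracking sensor:** To evade Eq. (3), we apply the ODF while the spins point along $\hat z$. The force then couples to the number of flipped spins, which makes the interaction cubic in the mode operators.

Consider an electrode kick that is followed shortly afterwards by the opposite kick. This echo leaves a displacement $\beta=\lambda\delta$, where $\lambda$ is set by the kick strength [9]. If it is placed between two opposite ODF pulses of area $A=g\tau$, the displacement becomes a spin rotation. Two more echoes of half strength remove the displacement itself. Enclosing these steps between microwave $\pi/2$ pulses produces (Sec. S1)

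$$
\hat R(t)=e^{i\delta t\hat J_x},\qquad t=2A\lambda/\sqrt N .\tag{4}
$$

For short pulses, Eq. (4) is exact for every $\delta$, every $N$ and every motional state. The rotation angle follows the detuning although the controls do not depend on it. The parameter $t$ is set by the electrode amplitude, so it can far exceed the duration of the pulses.

We use this rotation to correct the motion. Starting with the spins along $\hat x$, we repeat four steps $M$ times.

1. Swap the transverse spin mode into the COM mode, using the ODF and a microwave drive.
2. Let the field act for a time $t_w$. Meanwhile, optically pump the idle spins, and return them to $\hat x$ at the end.
3. Swap the COM state back into the spins.
4. Apply $\hat R(t_w)$, or $\hat R(t_w/2)$ in the last cycle.

Finally, we measure $\hat J_y$.

Step 2 rotates the stored state by $\delta t_w$, and step 4 undoes this rotation to all orders in $\delta$. The signals from successive cycles therefore add in phase. The first swap moves the thermal phonons into the spins, where the pumping erases them, so ground-state cooling is unnecessary.

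With frequency noise as the only imperfection, and $T=Mt_w$, we find for large $N$

$$
(\Delta\eta)^2=\frac{1}{4s^2T^2},\qquad s=\frac{\sqrt{2\pi}}{\sigma t_w}\,\mathrm{erf}\!\left(\frac{\sigma t_w}{\sqrt8}\right).\tag{5}
$$

The factor $s$ depends only on the length of one cycle and exceeds $0.95$ for $\sigma t_w\le1$. Equation (5) has no floor and is independent of $\bar n$. It lies below the Gaussian limit by a factor that grows in proportion to $\sigma T$.

**Electric field sensing:** We now include light scattering, heating, damping and the recoil of the pumping photons. Define $\epsilon=\Gamma/2g$, assumed smaller than $1/\pi$, and let $\ell=e^{-2\epsilon A-\gamma t_w}$ be the amplitude retained per cycle. To leading order in $1/N$, and for pulses short compared with $t_w$ and $1/\sigma$ (Sec. S3),

$$
(\Delta\eta)^2\le
\frac{\ell^{2M}+w\,(1-\ell^{2M})/(1-\ell^2)}
{\left[2s\,t_w\,\ell\,(1-\ell^M)/(1-\ell)\right]^2}.\tag{6}
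$$

The noise added per cycle is at most

$$
w=2\kappa t_w+2n_r+\frac{\pi\epsilon}{(1-\pi\epsilon)^3}+\frac{1-\ell^2}{(1-\pi\epsilon)^2}.\tag{7}
$$

The four terms describe heating, recoil of $n_r$ quanta, scattering during the swaps, and the noise that accompanies loss. Only flipped spins scatter pumping light, so $n_r$ is proportional to $\epsilon$.

Equation (6) is asymptotically optimal. For an undamped mode and $A\to0$, it becomes

$$
(\Delta\eta)^2\,T\le\frac1{s^2}\left[\frac\kappa2+\frac{w_0}{4t_w}+\frac1{4T}\right],\tag{8}
$$

where $w_0=w-2\kappa t_w=\mathcal O(\Gamma/g)$. Since $s\ge1-\sigma^2t_w^2/24$, the choice $t_w^3=3w_0/\kappa\sigma^2$ gives at long times

$$
(\Delta\eta)^2\,T=\frac\kappa2\left[1+\mathcal O\!\left(\Big(\frac{\sigma\Gamma}{\kappa g}\Big)^{2/3}\right)\right].\tag{9}
$$

The universal heating limit is therefore reached for any $\sigma$ as $\Gamma/g\to0$. Without heating, the choice $\sigma t_w=1$ gives a long-time value of order $\sigma\Gamma/g$. This is below Eq. (3) by a factor of order $g/\Gamma$.

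Table I evaluates these results for the parameters of Ref. [2]. We take $t_w=5$ ms, $M=20$ and $A=1/2$. We count 1 ms of pulses per cycle as dead time, in addition to the reported 7.6 ms for preparation and readout.

**Table I.** Sensitivity $\Delta E$ in $\mathrm{nV\,m^{-1}}/\sqrt{\mathrm{Hz}}$ for $N=150$ and $\sigma/2\pi=40$ Hz. The measured value of Ref. [2] is 240. The last two columns are lower bounds that allow perfect operations and no dead time.

| Heating rate $\kappa$ | This protocol, Eq. (6) | Any Gaussian protocol | Any protocol |
|---|---|---|---|
| 0 (as in the sensing model of Ref. [2]) | 22 | 41 | 0 |
| $87~\mathrm s^{-1}$ (measured rate, scaled to 150 ions) | **52** | 55 | 38 |
| $150~\mathrm s^{-1}$ (reported upper limit, scaled) | 66 | 64 | 50 |

At the measured heating rate, the predicted sensitivity is 4.6 times better than the demonstrated one. It also falls just below the bound for ideal Gaussian protocols, although that margin is comparable to the corrections estimated in Sec. S4. Without heating, the variance is below the Gaussian bound by a factor of 3.5.

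**Conclusions and Outlook:** We have shown that shot-to-shot frequency noise bounds all Gaussian force sensors, and that an ion crystal can evade this bound with controls it already has. The sensitivity is then governed mainly by heating. Reference [2] projected about $10~\mathrm{nV\,m^{-1}}/\sqrt{\mathrm{Hz}}$ for a colder mode with fortyfold better frequency stability. At $N=150$, any protocol would also need $\kappa\lesssim6~\mathrm s^{-1}$ to reach that value.

Our figures are predictions within a model. Its most important assumption is that the detuning is quasi-static, which Ref. [2] tested only on the millisecond scale. The gain applies to narrowband fields that stay coherent over a trial, and we do not improve the sensitivity to a single sudden displacement. Because the sequence preserves the full state of the mode in the ideal limit, it may also serve to protect squeezed states against slow motional dephasing.

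## References

[1] C. L. Degen, F. Reinhard, and P. Cappellaro, Rev. Mod. Phys. **89**, 035002 (2017).

[2] K. A. Gilmore *et al.*, Science **373**, 673 (2021); arXiv:2103.08690, including its supplement.

[3] W. Nakano and R. Takai, arXiv:2604.22336.

[4] M. Affolter *et al.*, Phys. Rev. A **107**, 032425 (2023).

[5] X. N. Feng, M. Zhang, and L. F. Wei, Phys. Rev. Lett. **132**, 220801 (2024).

[6] L.-W. Zhang, Y. Liu, H.-J. Zhu, and W. Qin, arXiv:2610.17682.

[7] F. Wolf *et al.*, Nat. Commun. **10**, 2929 (2019); P. T. Grochowski and R. Filip, arXiv:2505.20832.

[8] P. T. Grochowski, arXiv:2606.13650.

[9] K. C. McCormick, J. Keller, D. J. Wineland, A. C. Wilson, and D. Leibfried, arXiv:1811.00668.

[10] D. J. Wineland *et al.*, Phys. Rev. A **46**, R6797 (1992); R. J. Lewis-Swan, J. C. Zuñiga Castro, D. Barberena, and A. M. Rey, arXiv:2311.17275.

[11] A. Lingenfelter and A. A. Clerk, arXiv:2212.06821.

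[12] C. L. Latune, B. M. Escher, R. L. de Matos Filho, and L. Davidovich, arXiv:1210.3316.

[13] A. M. Polloreno *et al.*, arXiv:2203.05520.

[14] C. Arenz, D. Burgarth, and R. Hillier, J. Phys. A **50**, 135303 (2017).

[15] C. Weedbrook *et al.*, Rev. Mod. Phys. **84**, 621 (2012).

---

# Supplementary Material

## S1. Ideal model of the phase-tracking sensor

### A. Rotation controlled by the detuning

Let $\mathcal D(\beta)=e^{\beta\hat a^\dagger-\beta^*\hat a}$. Up to a spin-independent phase, two opposite kicks separated by a time $t_c$ give

$$
\mathcal D(-\beta_p)\,e^{i\delta t_c\hat a^\dagger\hat a}\,\mathcal D(\beta_p)
=\mathcal D\!\left[\beta_p(e^{i\delta t_c}-1)\right]e^{i\delta t_c\hat a^\dagger\hat a}.\tag{S1}
$$

We choose $\beta_p=-i\lambda/t_c$ with $\lambda$ real. As $t_c\to0$, the right side tends to $\mathcal D(\lambda\delta)$.

A short ODF pulse acts as $\hat U_A=\exp[-iA(\hat a+\hat a^\dagger)\hat J_z/\sqrt N]$. For real $\beta$, the displacement shifts $\hat a+\hat a^\dagger$ by $2\beta$. This gives the identity $\hat U_A^\dagger\mathcal D(\beta)\hat U_A=\mathcal D(\beta)e^{2iA\beta\hat J_z/\sqrt N}$ used in Ref. [2]. Hence

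$$
\mathcal D(-\lambda\delta/2)\,\hat U_A^\dagger\,\mathcal D(\lambda\delta)\,\hat U_A\,\mathcal D(-\lambda\delta/2)
=e^{2iA\lambda\delta\hat J_z/\sqrt N}.\tag{S2}
$$

The right side does not act on the motion. Conjugating it with the microwave pulse that takes $\hat x$ to $\hat z$ gives Eq. (4).

### B. Exchange of spin and motion

The operator $\hat S=\hat J_y+i\hat J_z$ satisfies $[\hat J_x,\hat S]=\hat S$ and $[\hat S,\hat S^\dagger]=2\hat J_x$. In particular,

$$
\hat R(t)^\dagger\hat S\hat R(t)=e^{-i\delta t}\hat S.\tag{S3}
$$

For a swap, we apply a microwave drive $\Omega\hat J_x$ and set $g(t)=\mp ge^{-i\Omega t}$. In the frame of the drive, $\hat J_z$ becomes $(\hat Se^{i\Omega t}-\hat S^\dagger e^{-i\Omega t})/2i$. The rotating-wave approximation leaves the Tavis–Cummings interaction [10]

$$
\hat H_\pm=\pm\frac{ig}{2\sqrt N}\left(\hat a^\dagger\hat S-\hat a\hat S^\dagger\right).\tag{S4}
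$$

The rotation caused by the drive itself is known and can be undone.

Let $C=2\langle\hat J_x\rangle/N$ be the contrast. To leading order in $1/N$ we replace $\hat J_x$ by $NC/2$ in commutators, so that $\hat b=\hat S/\sqrt{NC}$ is a bosonic mode. Equation (S4) then gives

$$
\dot{\hat a}=\pm\dot\vartheta\,\hat b,\qquad
\dot{\hat b}=\mp\dot\vartheta\,\hat a,\qquad
\dot\vartheta=\tfrac12g\sqrt C.\tag{S5}
$$

Each swap lasts until $\vartheta$ has advanced by $\pi/2$. Step 1 uses $\hat H_+$ and gives $\hat a_{\rm out}=\hat b_{\rm in}$. Step 3 uses $\hat H_-$ and gives $\hat b_{\rm out}=\hat a_{\rm in}$. The initial motional state therefore never enters the stored mode.

### C. Signal and noise

During the wait, $\dot{\hat a}=i\delta\hat a+\eta$. Write the spin mode at the end of cycle $k<M$ as $e^{-i\delta t_w/2}\hat b_k$, and at the end of the last cycle as $\hat b_M$. Equations (S3) and (S5) give, for every $k$,

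$$
\begin{aligned}
\hat b_k&=e^{-i\delta t_w/2}\left[e^{i\delta t_w}e^{-i\delta t_w/2}\,\hat b_{k-1}+\eta\int_0^{t_w}e^{i\delta t}dt\right]\\
&=\hat b_{k-1}+\eta\int_{-t_w/2}^{t_w/2}e^{i\delta t}dt .
\end{aligned}\tag{S6}
$$

The mode $\hat b_0$ is in its vacuum, which is invariant under phase rotations.

The measured operator is $\hat J_y=\sqrt{NC}\,\hat Y/2$, with $\hat Y=\hat b_M+\hat b_M^\dagger$. At $\eta=0$, $\hat Y$ has zero mean and unit variance for every $\delta$. Its slope, averaged over $\delta$, is

$$
\partial_\eta\langle\hat Y\rangle^{\rm av}=2M\int_{-t_w/2}^{t_w/2}e^{-\sigma^2t^2/2}dt=2sT.\tag{S7}
$$

Dividing the variance by the squared slope gives Eq. (5).

## S2. Limit of Gaussian protocols

### A. Reduction to pure states

We first set $\kappa=0$. At fixed $\delta$, the outcome of a Gaussian protocol is a normal vector with mean $\mathbf x_0+\eta\mathbf m$ and a covariance $\Sigma$ that is independent of $\eta$. Thus $F=\mathbf m^T\Sigma^{-1}\mathbf m$. Applied displacements change only $\mathbf x_0$, so we omit them.

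Gaussian states, channels and measurements can be realized with vacuum ancillas, Gaussian unitaries and position measurements [15]. Linear feedback can be replaced by a Gaussian unitary with the measurement deferred. Reading additional outputs cannot lower $F$.

It therefore suffices to consider modes that start in vacuum, undergo Gaussian unitaries alternating with $L$ free intervals, and finally have all their positions measured. The intervals have lengths $t_k$ with $\sum_kt_k=T$. We show that Eq. (2) is then an equality.

### B. Derivation of the sum rule

The propagator of one free interval factorizes as

$$
e^{t_k[i\delta\hat a^\dagger\hat a+\eta(\hat a^\dagger-\hat a)]}
=e^{-\eta^2v_k}\,e^{\eta u_k\hat a^\dagger}\,\zeta_k^{\hat a^\dagger\hat a}\,e^{-\eta u_k\hat a},\tag{S8}
$$

where

$$
\zeta_k=e^{i\delta t_k},\qquad u_k=\frac{\zeta_k-1}{i\delta},\qquad v_k=\frac{u_k-t_k}{i\delta}.\tag{S9}
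$$

This is checked by differentiating with respect to $t_k$. All three functions are entire in $\delta$.

We use the Bargmann representation, in which $\hat a^\dagger=z_1$ and $\hat a=\partial/\partial z_1$. A normalizable Gaussian vector has the form

$$
\psi(\mathbf z)=\mathcal N\exp\left(\tfrac12\mathbf z^T\Lambda\mathbf z+\mathbf r^T\mathbf z+c\right),\qquad\|\Lambda\|<1,\tag{S10}
$$

with $\Lambda$ symmetric and $\mathcal N\neq0$.

For the moment, treat $\mu_k=\eta u_k$ and $\zeta_k$ as independent complex variables with $|\zeta_k|\le1$. The operations act on Eq. (S10) as follows.

1. The factor $e^{\mu\hat a^\dagger}$ adds $\mu$ to $r_1$.
2. The factor $e^{-\mu\hat a}$ gives $r_j\to r_j-\mu\Lambda_{j1}$ and $c\to c-\mu r_1+\mu^2\Lambda_{11}/2$.
3. The factor $\zeta^{\hat a^\dagger\hat a}$ gives $\Lambda\to Z\Lambda Z$ and $\mathbf r\to Z\mathbf r$, with $Z=\mathrm{diag}(\zeta,1,\dots,1)$. It does not increase $\|\Lambda\|$.
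4. A Gaussian unitary acts through a Gaussian integral. It maps the domain $\|\Lambda\|<1$ analytically into itself, transforms $\mathbf r$ linearly, and adds a quadratic form in $\mathbf r$ to $c$. The coefficients are analytic in $\Lambda$, and $\mathcal N$ acquires a nonzero factor that depends only on $\Lambda$.

The position wave function of Eq. (S10) at the origin is proportional to

$$
\mathcal N\det(1+\Lambda)^{-1/2}\exp\left[c-\tfrac12\mathbf r^T(1+\Lambda)^{-1}\mathbf r\right].
$$

By induction, $\Lambda$ and $\mathcal N$ are independent of the $\mu_k$, while $\mathbf r$ is linear and $c$ is quadratic in them. Restoring the scalar factors of Eq. (S8), the final wave function satisfies

$$
\frac{\Psi_\eta(\mathbf x=0)}{\Psi_0(\mathbf x=0)}=e^{-\eta^2f(\delta)},\qquad
f=\sum_kv_k+\sum_{k,l}Q_{kl}(\zeta_1,\dots,\zeta_L)\,u_ku_l .\tag{S11}
$$

The strict inequality $\|\Lambda\|<1$ holds at every step whenever all $|\zeta_k|\le1$. Each $Q_{kl}$ is therefore analytic in a neighborhood of this compact set, and bounded on it.

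For real $\delta$, $|\Psi_\eta|^2$ is the normal density with mean $\eta\mathbf m$ and covariance $\Sigma$. Its value at the origin is proportional to $e^{-\eta^2F/2}$. Comparison with Eq. (S11) gives

$$
F(\delta)=4\,\mathrm{Re}\,f(\delta).\tag{S12}
$$

For $\mathrm{Im}\,\delta\ge0$ we have $|\zeta_k|\le1$ and $|u_k|\le2/|\delta|$. Hence $f$ is analytic in the closed upper half plane, and uniformly there

$$
f(\delta)=\frac{iT}{\delta}+\mathcal O(|\delta|^{-2}).\tag{S13}
$$

We close the interval $[-X,X]$ with a semicircle in the upper half plane. The arc contributes $iT\cdot i\pi=-\pi T$ as $X\to\infty$, so Cauchy's theorem gives $\int_{-X}^Xf\,d\delta\to\pi T$. With Eq. (S12), this proves $\int F\,d\delta=4\pi T$.

Continuous controls and damping are limits of alternating sequences, for which $\mathbf m$ and $\Sigma$ converge at each $\delta$. The function $F=\sup_{\mathbf y}(2\mathbf y^T\mathbf m-\mathbf y^T\Sigma\mathbf y)$ is lower semicontinuous in $(\mathbf m,\Sigma)$. Fatou's lemma therefore preserves the inequality (2).

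As a check, a squeezed vacuum that evolves freely and is then measured has

$$
F(\delta)=\frac{4\sin^2(\delta T)/\delta^2}{e^{-2r}\cos^2\delta T+e^{2r}\sin^2\delta T}.
$$

Folding the integral onto one period with $\sum_j(x+j\pi)^{-2}=1/\sin^2x$ gives $4\pi T$ for every squeezing parameter $r$.

### C. Frequency noise and heating

The probability density of $\delta$ is at most $1/\sqrt{2\pi\sigma^2}$. Equation (2) therefore bounds the average information by $\bar F\le\sqrt{8\pi}\,T/\sigma$.

Heating adds to $\dot{\hat a}$ a circular complex Gaussian white noise $\xi(t)$ of intensity $\kappa$. The time average $\bar\xi=T^{-1}\int_0^T\mathrm{Re}\,\xi\,dt$ has variance $\kappa/2T$ and is independent of the rest of the noise. Any outcome depends on $\eta$ only through $\eta+\bar\xi$, whose Fisher information is $2T/\kappa$. This proves $(\Delta\eta)^2T\ge\kappa/2$ for all protocols.

For a Gaussian protocol, the same decomposition shows that heating increases $\Sigma$ by at least $(\kappa/2T)\mathbf m\mathbf m^T$. The information at fixed $\delta$ is then at most $F/(1+\kappa F/2T)$, which is increasing and concave in $F$. Withholding $\delta$ from the observer cannot add information. Jensen's inequality and the Cramér–Rao bound now give

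$$
(\Delta\eta)^2\ge\frac1{\bar F}+\frac\kappa{2T}\ge\frac{\sigma}{\sqrt{8\pi}\,T}+\frac\kappa{2T},\tag{S14}
$$

which is Eq. (3). The bounds in Table I follow because $T\le T_{\rm shot}$.

## S3. Phase tracking with technical noise

### A. Scattering during the swaps

While the ODF is on, light scattering is described by $\mathcal L\hat\rho=\frac\Gamma4\sum_j(\hat\sigma_z^j\hat\rho\hat\sigma_z^j-\hat\rho)$ [2]. Averaging over the microwave rotation during a swap gives

$$
\mathcal L\hat\rho=\frac\Gamma8\sum_j\left(\hat\sigma_y^j\hat\rho\hat\sigma_y^j+\hat\sigma_z^j\hat\rho\hat\sigma_z^j-2\hat\rho\right).\tag{S15}
$$

For any transverse component $\hat J_\phi$, this dissipator contributes

$$
\dot C=-\frac\Gamma2C,\qquad
\frac{d\langle\hat J_\phi\rangle}{dt}=-\frac\Gamma4\langle\hat J_\phi\rangle,\qquad
\frac{d\langle\hat J_\phi^2\rangle}{dt}=-\frac\Gamma2\left(\langle\hat J_\phi^2\rangle-\frac N4\right).\tag{S16}
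$$

Correlations between $\hat J_\phi$ and the motion also decay at rate $\Gamma/4$.

Since $\sqrt C$ decays at this same rate, the normalized mode $\hat b$ is undamped. Each of its quadratures $2\hat J_\phi/\sqrt{NC}$ only gains variance, at the rate $\Gamma/2C=d(1/C)/dt$. Equation (S5) thus holds with isotropic noise added to $\hat b$, and the swaps remain complete.

Equations (S5) and (S16) give $d\sqrt C/d\vartheta=-\epsilon$. At most two swaps occur between optical pumping steps, so $\sqrt C\ge1-\pi\epsilon$. The variance injected per unit angle is therefore

$$
\frac{d(1/C)}{d\vartheta}=\frac{2\epsilon}{C^{3/2}}\le\frac{2\epsilon}{(1-\pi\epsilon)^3}.\tag{S17}
$$

Noise injected at an angle $\vartheta'$ into a swap reaches the stored mode with weight $\cos^2\vartheta'$ in step 1 and $\sin^2\vartheta'$ in step 3. Each weight integrates to $\pi/4$. The two swaps together add at most $\pi\epsilon/(1-\pi\epsilon)^3$.

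### B. Scattering during the rotation

The dissipator $\mathcal L$ commutes with every operation in Eq. (S2) and acts for a time $2A/g$. The spins point along $\hat z$ during this time, so $C$ is unchanged. The mode $\hat b$ is multiplied by $\ell_R=e^{-2\epsilon A}$. Because $\langle\hat J_\phi^2\rangle$ relaxes toward $N/4$, a quadrature variance $V$ becomes $\ell_R^2V+(1-\ell_R^2)/C$.

### C. Noise during the wait

Damping multiplies the amplitude by $e^{-\gamma t_w}$ and adds vacuum variance $1-e^{-2\gamma t_w}$. Combined with the loss in the rotation, this gives the transmission $\ell$ and an added variance of at most $(1-\ell^2)/(1-\pi\epsilon)^2$.

Heating adds a variance of at most $2\kappa t_w$. Optical pumping resets the spins while the stored state resides in the motion. It affects that state only through recoil, which we model as an isotropic random displacement of $n_r$ quanta, adding $2n_r$.

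### D. Summary of results

With these terms, Eq. (S6) becomes

$$
\hat b_k=\ell\,\hat b_{k-1}+\eta\,\ell_R\int_0^{t_w}e^{-\gamma t}e^{i\delta(t-t_w/2)}dt+\hat\nu_k .\tag{S18}
$$

The noises $\hat\nu_k$ have zero mean and are isotropic and mutually uncorrelated. Their quadrature variance is at most $w$ of Eq. (7), for every $\delta$.

Averaging over $\delta$ makes the integrand positive, so we may use $e^{-\gamma t}\ge e^{-\gamma t_w}$. Summing the geometric series gives

$$
\partial_\eta\langle\hat Y\rangle^{\rm av}\ge2s\,t_w\,\ell\,\frac{1-\ell^M}{1-\ell},\qquad
\langle\hat Y^2\rangle^{\rm av}_{\eta=0}\le\ell^{2M}+w\,\frac{1-\ell^{2M}}{1-\ell^2}.\tag{S19}
$$

Equation (6) follows.

## S4. Experimental considerations

### A. Parameters

From Ref. [2] we take $N=150$ $^9\mathrm{Be}^+$ ions, a COM frequency of 1.59 MHz, $g/2\pi=3.88$ kHz, $\Gamma=520~\mathrm s^{-1}$ and $\sigma/2\pi=40$ Hz. These give $z_0=18.8$ nm, $\chi=1.747\times10^8~\mathrm{s^{-1}/(V\,m^{-1})}$ and $\epsilon=0.01067$.

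We treat the reported ring-down time as an amplitude decay time, so $\gamma^{-1}=300$ ms. The reported heating rate is $58\pm5$ quanta per second, with an upper limit of 100 for about 100 ions. Scaling both linearly from 100 to 150 ions gives the rates in Table I.

At most $N\pi\epsilon$ spins are flipped by scattering in each cycle. We allow three pumping photons per flipped spin. At a random motional phase, each scattering event adds on average at most $2(kz_0)^2/N$ quanta, where $k=2\pi/313~\mathrm{nm}$. This gives $n_r\le6\pi\epsilon(kz_0)^2\approx0.029$, and we use $n_r=0.03$.

For $t_w=5$ ms, $M=20$ and $A=1/2$,

$$
s=0.938,\qquad \ell=0.9730,\qquad w=2\kappa t_w+0.154 .
$$

The slope in Eq. (S19) is then $0.1425$ s, and the variance is $0.335+12.50\,w$. For $\kappa=87~\mathrm s^{-1}$ this gives $(\Delta\eta)^2\le647~\mathrm s^{-2}$.

Each cycle contains two swaps of 0.13 ms, three echoes of 0.1 ms, two ODF pulses of $21~\mu$s and four microwave pulses of $23~\mu$s. These total 0.7 ms, and we allow 1 ms. Thus $T_{\rm shot}=127.6$ ms and $\Delta E=52~\mathrm{nV\,m^{-1}}/\sqrt{\mathrm{Hz}}$.

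### B. Estimates of neglected effects

The following are order-of-magnitude estimates. They are not part of the derivation and are not included in Table I.

*Finite ion number.* The stored mode holds $K\approx6$ quanta at the end of a trial. The swap angle is then in error by about $\pi K/8N\approx0.02$, and fluctuations of $C$ cause a similar error. The resulting loss is of order $10^{-3}$ per swap, compared with the included loss $1-\ell^2=0.053$ per cycle. The swap is a real matrix in the Fock–Dicke basis and adds no number-dependent phase. The final readout receives corrections of order $K/N\approx4\%$.

*Finite swap duration.* During a swap of length $t_s$, the detuning term splits into parts proportional to $\hat a^\dagger\hat a\pm\hat b^\dagger\hat b$. The first commutes with the swap and gives a phase $\delta t_s/2$, which is absorbed into the argument of $\hat R$. The second causes a loss $(\delta/g)^2\sim10^{-4}$. The microwave $\pi$ time of $45~\mu$s [2] gives a counter-rotating amplitude $g/4\Omega\approx0.09$, whose effect is reduced by smooth pulse edges.

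*Motional amplitude.* For $t_c=0.1$ ms, the largest excursion is $z_0t_w/At_c=1.9~\mu$m, and the ODF is off while it occurs. During the ODF pulses the displacement is only $z_0\sigma t_w/2A=24$ nm rms, compared with an ODF wavelength of 900 nm [4]. The rotation angle then departs from linearity by about 0.3% at $|\delta|=\sigma$.

*Calibration.* A fractional error $x$ in the argument of $\hat R$ lowers the signal by about $(x\sigma T)^2/6$, which is 1% for $x=0.01$. A phase error between the two kicks of an echo is amplified by $t_w/t_c$, so their relative phase should be reproducible to about 1 mrad.

*Drift within a trial.* Each rotation samples the detuning anew. If $\delta$ varies, the uncorrected phase is the difference between $\int\delta\,dt$ and its approximation by one sample per cycle. Slow drift is therefore tracked, but fluctuations faster than a cycle are not.
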